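# GENERIC-CASE COMPLEXITY, INFINITE-INDEX SUBGROUPS AND THE PIGEONHOLE PRINCIPLE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, elementary proof of the theorems of Kapovich, Myasnikov, Schupp and Shpilrain on the generic-case complexity of the word, membership and conjugacy problems, including their exponential estimates. The central fact, that a random word rarely represents an element of a given subgroup of infinite index, follows from the observation that one of any $m$ cosets has probability at most $1/m$.

## Contents

1. Motivation
2. Decision problems and generic-case complexity
3. Main results
4. Simple random walks on coset graphs
5. The membership problem
6. The conjugacy problem
7. Some observations on reduced words

## 1. Motivation

A familiar way to show that a word is nontrivial in a group is to examine its image in an easier quotient. I. Kapovich, A. Myasnikov, P. Schupp and V. Shpilrain [5] proved that this test succeeds on almost all words, as soon as some subgroup of finite index has an infinite quotient in which one can compute. Their main theorem is the corresponding statement for subgroup membership.

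The difficulty lies in counting the words on which the test fails. Two facts are needed. First, the return probabilities of the simple random walk on an infinite coset graph tend to zero. Second, if they decay exponentially, then they still do so after a change of generators and a passage to an overgroup of finite index.

In [5] the first fact is obtained from the cogrowth formula and an adaptation of a proof of L. Bartholdi [1], which extends work of W. Woess [12]. Several other routes are known. One can exclude positive recurrence and apply the convergence theorem for countable Markov chains, as R. Ortner and W. Woess [10] do for both simple and non-backtracking walks. A folklore argument uses the spectral theorem, after checking that $\pm1$ are not eigenvalues on $\ell^2$. M. Tointon [11] derives a uniform estimate for lazy walks from the heat kernel bounds of B. Morris and Y. Peres [9]. These proofs are short once the general theorem behind them is granted. A. Carvalho [2] argues with forbidden subwords, but treats finitely generated subgroups of free groups, and the subgroups needed here may be infinitely generated.

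Our proof of the first fact (Theorem 4.1) takes one paragraph. The only limit theorem it uses is that a bounded monotone sequence converges, and it needs no distinction between amenable and non-amenable, recurrent and transient, or periodic and aperiodic walks. It combines two old devices. Following the largest entry of a vector under repeated averaging is A. A. Markov's method for finite chains (see [6]). Comparing a coset with $m$ distinct nearby cosets is how Tointon [11] handles almost-invariant measures on amenable groups. The point is that monotonicity of the maximum can replace almost-invariance. We have not seen this combination in print.

For the second fact, [5] uses the quasi-isometry invariance of amenability [3], which passes through the equivalence of the spectral and isoperimetric definitions. We avoid both. We prove a short lemma due to H. Kesten [7] (see also [13]), and then use the pigeonhole principle and the triangle inequality. The ingredients of this half are standard: it is a quantitative form of restricting almost-invariant vectors to a subgroup of finite index, with generators compared as by P. Diaconis and L. Saloff-Coste [4].

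## 2. Decision problems and generic-case complexity

The definitions are those of [5].

**Convention 2.1.** Algorithms are multi-tape Turing machines with a read-only input tape. A complexity class $\mathcal C$ bounds time, space or both by non-decreasing functions, drawn from families closed under $f(n)\mapsto Cf(Cn+C)+C$ for integers $C\ge1$. A problem is *solvable in* $\mathcal C$ if some machine reaches the correct yes-or-no decision within these bounds.

Given a finite generating set $A$ of a group $G$, we write $X=A\cup A^{-1}$ for the alphabet of $d=2|A|$ formal letters, and $X^n$ for the set of all words of length $n$. Inputs are words or, for the conjugacy problem, pairs of words measured by total length.

**Definition 2.2.** For a set $S$ of inputs, let $\rho_n(S)$ be the proportion of inputs of length at most $n$ that lie in $S$. The set $S$ is *negligible* if $\rho_n(S)\to0$, and *strongly negligible* if this convergence is exponentially fast.

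A problem about $G$ has *generic-case complexity (strongly) in* $\mathcal C$ if, for every finite generating set of $G$, some partial algorithm never errs and answers within the bounds of $\mathcal C$ outside a (strongly) negligible set.

It suffices to count one length at a time.

**Lemma 2.3.** *Suppose that the number of inputs at least doubles from each length to the next. Let $\pi_n$ be the proportion of inputs of length $n$ that lie in $S$. If $\pi_n\to0$ (exponentially fast), then $S$ is (strongly) negligible.*

*Proof.* We have $\rho_n(S)\le\sum_{i\le n}2^{i-n}\pi_i\le 2^{1-n/2}+2\sup_{i>n/2}\pi_i$. □

**Definition 2.4.** Let $K\le G$. The *coset graph* $\Gamma(G,K,A)$ has the right cosets of $K$ as vertices, and an edge from $x$ to $xa$ for each coset $x$ and each $a\in X$. Let $p_n=p_n(G,K,A)$ be the proportion of words in $X^n$ that represent elements of $K$. The *spectral radius* of the graph is
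$$\nu=\limsup_{n\to\infty}p_n^{1/n},$$
and the graph is *non-amenable* if $\nu<1$.

## 3. Main results

The following theorems are due to Kapovich, Myasnikov, Schupp and Shpilrain, and we keep their lettering. Throughout, $G$ is finitely generated.

**Theorem A.** *Let a subgroup of finite index in $G$ map onto an infinite group $\overline G$ whose word problem is solvable in $\mathcal C$. Then the generic-case complexity of the word problem of $G$ is in $\mathcal C$, and it is strongly in $\mathcal C$ when $\overline G$ is non-amenable.*

This is a special case of the main theorem.

**Theorem B.** *Let $H\le G_1\le G$ with $[G:G_1]<\infty$, and let $\phi:G_1\to\overline G$ be an epimorphism. Let $\overline K\le\overline G$ be a subgroup of infinite index that contains $\phi(H)$ and has membership problem solvable in $\mathcal C$. Then the generic-case complexity of membership in $H\le G$ is in $\mathcal C$. It is strongly in $\mathcal C$ when $\Gamma(\overline G,\overline K,B)$ is non-amenable for some finite generating set $B$ of $\overline G$.*

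**Theorem C.** *If the abelianization of $G$ is infinite, then the conjugacy problem of $G$ has linear-time generic-case complexity.*

The proofs of Theorems B and C quote no results on random walks or amenability. In Theorem A we use, as [5] does, Kesten's criterion [8] to translate the hypothesis: a finitely generated group is non-amenable if and only if its Cayley graph has $\nu<1$. Section 7, which is not needed for the three theorems, recovers the versions of Theorems A and B for freely reduced inputs [5, Remark 7.6].

## 4. Simple random walks on coset graphs

Fix $G$, $A$ and $K\le G$. Let $V$ be the set of right cosets of $K$, with base vertex $o=K$. Let $u_n(x)$ be the proportion of words $w\in X^n$ with $xw=o$. Each word carries exactly one vertex to $o$, so
$$u_n(o)=p_n,\qquad \sum_{x\in V}u_n(x)=1,\qquad u_{n+\ell}(x)=\frac1{d^{\ell}}\sum_{w\in X^\ell}u_n(xw).\tag{1}$$

**Theorem 4.1.** *If $K$ has infinite index in $G$, then $p_n\to0$.*

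*Proof.* Put $M_n=\max_x u_n(x)\ge p_n$. By (1) the sequence $M_n$ is non-increasing; let $M$ be its limit. Fix $m\ge1$ and put $N=d^{2m}$. The graph is infinite, connected and locally finite, so for any vertex $x$ there are vertices at distances $2,4,\dots,2m$ from $x$. Padding with $aa^{-1}$, we can write each of them as $xw$ with $w\in X^{2m}$. At one of these $m$ vertices $u_n$ is at most $1/m$. Thus $u_{n+2m}(x)$ is an average of $N$ numbers, all at most $M_n$ and one at most $1/m$. As $x$ was arbitrary,
$$N M_{n+2m}\le (N-1)M_n+\frac1m .$$
Letting $n\to\infty$ gives $M\le1/m$. This holds for all $m$, so $M=0$. □

The rest of this section is needed only for the word "strongly".

All functions on $V$ will be real and finitely supported, with the usual $\ell^2$ inner product and norm. The group $G$ acts on them isometrically by $(gf)(x)=f(xg)$. Put $Pf=\frac1d\sum_{a\in X}af$. The operator $P$ is symmetric, preserves pointwise inequalities and does not increase norms. Since $u_n=P^nu_0$, we have $\|u_n\|^2=\langle u_{2n},u_0\rangle=p_{2n}$. Expanding the squares gives
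$$\frac1d\sum_{a\in X}\|f-af\|^2=2\|f\|^2-2\langle Pf,f\rangle .\tag{2}$$

**Lemma 4.2** (Kesten). *For every $f\ge0$ there is $a\in X$ with $\|f-af\|^2\ge2(1-\nu)\|f\|^2$.*

*Proof.* We may assume $\|f\|=1$. By (2) it suffices to show that $\|Pf\|\le\nu$. The Cauchy–Schwarz inequality gives $\|P^nf\|^2=\langle P^{2n}f,f\rangle\le\|P^{2n}f\|$, so $\|Pf\|^n\le\|P^nf\|$ whenever $n$ is a power of $2$. The function $u_c+u_{c+1}$ is positive on the ball of radius $c$ about $o$, so $f\le C(u_c+u_{c+1})$ for some $c$ and $C$. Hence, for these $n$,
$$\|Pf\|^n\le C\|u_{n+c}+u_{n+c+1}\|\le 2C\|u_n\|=2C\sqrt{p_{2n}}.$$
Take $n$-th roots and let $n\to\infty$. □

**Theorem 4.3.** *Let $G_1\le G$ have finite index $r$, let $\phi:G_1\to\overline G$ be an epimorphism, let $\overline K\le\overline G$, and put $K=\phi^{-1}(\overline K)$. If $\Gamma(\overline G,\overline K,B)$ has spectral radius $\overline\nu<1$, then there is $\sigma<1$ such that $p_n(G,K,A)\le\sigma^n$ for all $n$.*

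*Proof.* Choose a right transversal $T$ of $G_1$ in $G$, and a lift $\tilde b\in G_1$ of each $b\in B\cup B^{-1}$. Let $L\ge1$ bound the $A$-lengths of the finitely many elements $t^{-1}\tilde bt$ with $t\in T$. Put $W=\{Kg:g\in G_1\}$. The $r$ sets $Wt$ partition $V$. The map $Kg\mapsto\overline K\phi(g)$ identifies $W$ with the vertex set of $\Gamma(\overline G,\overline K,B)$, with $\tilde b$ acting as $b$.

Let $f\ge0$ be a function on $V$ with $\|f\|=1$. One of the sets $Wt$ carries at least $1/r$ of the sum $\sum f(x)^2$. For this $t$, the restriction $h$ of $tf$ to $W$ has $\|h\|^2\ge1/r$. Lemma 4.2, applied to $h$ on $\Gamma(\overline G,\overline K,B)$, gives a letter $b$ with
$$\frac{2(1-\overline\nu)}r\le\|h-bh\|^2\le\|tf-\tilde btf\|^2=\|f-t^{-1}\tilde btf\|^2\le L^2\max_{a\in X}\|f-af\|^2 .$$
The last step is the triangle inequality for $f-a_1\cdots a_\ell f=\sum_i a_1\cdots a_{i-1}(f-a_if)$. Now (2) yields
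$$\langle Pf,f\rangle\le\sigma:=1-\frac{1-\overline\nu}{drL^2}.$$

Hence $|\langle Pf,f\rangle|\le\langle P|f|,|f|\rangle\le\sigma\|f\|^2$ for every $f$. For unit vectors $f,f'$ it follows that
$$4\langle Pf,f'\rangle=\langle P(f+f'),f+f'\rangle-\langle P(f-f'),f-f'\rangle\le4\sigma .$$
So $P$ has norm at most $\sigma$, and $p_n\le\|P^nu_0\|\le\sigma^n$. □

The case $G=G_1=\overline G$ shows that non-amenability of a coset graph is independent of the generating set.

## 5. The membership problem

The algorithm is the quotient test of [5].

*Proof of Theorem B.* Fix any finite generating set $A$ of $G$, and put $K=\phi^{-1}(\overline K)$. Then $H\le K$ and $[G:K]=\infty$. Given a word $w$, the partial algorithm decides whether $w$ represents an element of $K$. If it does not, the answer is "no". Otherwise no answer is given.

Every answer is correct. The unanswered words form a proportion $p_n(G,K,A)$ of $X^n$. By Theorem 4.1 and Lemma 2.3 they form a negligible set. In the non-amenable case this set is strongly negligible, by Theorem 4.3 and Lemma 2.3.

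It remains to decide membership in $K$ within $\mathcal C$, which is done by Schreier rewriting. Let $B$ be a finite generating set of $\overline G$, and let $T\ni1$ be a right transversal of $G_1$ in $G$. For $w=a_1\cdots a_n$, let $t_i\in T$ represent $G_1a_1\cdots a_i$, so that $t_0=1$. Then, in $G$,
$$w=g_1\cdots g_nt_n,\qquad g_i=t_{i-1}a_it_i^{-1}\in G_1 .$$
The $g_i$ range over a fixed finite set. For each member of this set fix a nonempty word over $B\cup B^{-1}$ representing its image under $\phi$, and let $v$ be the concatenation of the words for $g_1,\dots,g_n$. Then $|v|=O(n)$, and $w$ represents an element of $K$ if and only if $t_n=1$ and $v$ represents an element of $\overline K$. So we compute $t_n$ with a finite automaton and, if $t_n=1$, run the given machine for $\overline K$ on $v$.

This respects both kinds of resource bound. The word $v$ need not be stored: given $a_i$, each of $t_{i-1}$ and $t_i$ determines the other, so the finite control can simulate a two-way head on $v$ at constant cost per move. The linear time spent computing $t_n$ is also harmless. On the input $(bb^{-1})^n$ the machine for $\overline K$ must read to the end, because appending a generator outside $\overline K$ changes the answer. Any time bound $f$ for it therefore satisfies $f(2n)\ge n$. By Convention 2.1 the whole procedure lies in $\mathcal C$. □

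*Proof of Theorem A.* Apply Theorem B with $H$ and $\overline K$ trivial. The coset graph of $\overline K$ is then the Cayley graph of $\overline G$. □

## 6. The conjugacy problem

*Proof of Theorem C.* Fix a finite generating set $A$ of $G$ and an epimorphism $\psi:G\to\mathbb Z$. Given a pair $(w_1,w_2)$, compute $\psi(w_1w_2^{-1})$ in linear time with a unary counter. If the result is nonzero, answer "no". This is correct because conjugate elements have the same image in $\mathbb Z$.

The map $(w_1,w_2)\mapsto w_1w_2^{-1}$ sends the $(n+1)d^n$ pairs of length $n$ onto $X^n$, with $n+1$ pairs in each fibre. The proportion of unanswered pairs of length $n$ is therefore $p_n(G,\ker\psi,A)$. Theorem 4.1 and Lemma 2.3 finish the proof. □

## 7. Some observations on reduced words

The cogrowth formula can also be avoided when the inputs are freely reduced. Let $q_n$ be the proportion of reduced words of length $n$ that represent elements of $K$. As in [10], we regard a reduced word as a walk on oriented edges.

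**Proposition 7.1.** *Let $d\ge4$ and $[G:K]=\infty$. Then:*

1. *$q_n\to0$;*
2. *$q_j\le\sum_{n\ge j}p_n$ for every $j$.*

*Proof.* (1) The *successors* of the edge $(x,a)\in V\times X$ are the edges $(xa,b)$ with $b\ne a^{-1}$. Every edge has $d-1$ successors and $d-1$ predecessors. Let $v_0$ equal $1/d$ on the edges entering $o$ and $0$ elsewhere, and let $v_{n+1}(e)$ be the average of $v_n$ over the successors of $e$. Then $\sum_ev_n(e)=1$ and $q_{n+1}=\sum_{a\in X}v_n(o,a)$. The proof of Theorem 4.1, with $N=(d-1)^{2m}$, gives $\max v_n\to0$, provided that every edge leads to at least $m$ distinct edges in exactly $2m$ steps.

To check this, write $S'$ for the set of successors of a finite nonempty set $S$ of edges. It suffices to show that $|S''|>|S|$. Double counting gives $|S'|\ge|S|$, with equality only if $S$ contains all predecessors of the edges of $S'$. Any two edges entering a vertex $x$ have a common successor. So in the case of equality, if $S$ contains one edge entering $x$, then it contains them all, and $S'$ contains all edges leaving $x$.

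Suppose that $|S''|=|S|$, and apply this remark to both $S$ and $S'$. Along with any edge, $S'$ then contains all edges with the same origin and all edges with the same terminus. The endpoints of its edges thus form a finite nonempty set closed under adjacency. This is impossible in an infinite connected graph.

(2) Choose an infinite sequence of independent, uniformly random letters, and let $\ell_n$ be the length of the free reduction of its first $n$ letters. By the symmetry of the $d$-regular tree, conditionally on $\ell_n=j$ this reduction is uniform among the reduced words of length $j$. Hence $p_n\ge q_j\Pr(\ell_n=j)$.

Almost surely the sequence contains arbitrarily long runs of a single letter, so $\ell_n$ is unbounded. Since $\ell_n$ starts at $0$ and moves by $\pm1$, it equals $j$ for some $n\ge j$. Thus $\sum_{n\ge j}\Pr(\ell_n=j)\ge1$, and summing over $n\ge j$ proves (2). □

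**Corollary 7.2.** *Theorems A and B also hold when density is measured among freely reduced words.*

*Proof.* Use the same algorithm and the same subgroup $K$. For $d\ge4$, combine Proposition 7.1 with Lemma 2.3 and, in the non-amenable case, Theorem 4.3. For $d=2$, the group $G$ is infinite cyclic and $K$ is trivial, so just one of the $2n+1$ reduced words of length at most $n$ is unanswered. Here $p_{2n}=\binom{2n}{n}4^{-n}\ge1/(2n+1)$, so by Theorem 4.3 the non-amenable case does not arise. □
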